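# Second-order minimax estimation of the delay in a small-noise SDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutoyants showed that a one-step estimator of the delay in a small-noise SDE is first-order efficient, like the maximum likelihood estimator (MLE): its quadratic risk is $\varepsilon^2/I+o(\varepsilon^2)$. We determine the next term of the optimal risk. It is $\varepsilon^3\Gamma$, with $\Gamma$ explicit, and three scoring steps on a smoothed log-likelihood attain it. Both earlier estimators miss this bound, the one-step estimator by a term of order $\varepsilon^3$ and the MLE by a term of order $\varepsilon^{8/3}$. We compute both constants. The results cover shift and scale delays, under weaker assumptions than those of the one-step theorem.

## 1. Introduction and results

### 1.1 The model

We observe, for $0\le t\le T$,
$$dX_t=\big[F(X_t)+S(X_{\tau_\theta(t)})\big]dt+\varepsilon\,dW_t,\qquad X_t=x_0\quad(t\le0).$$
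Here $F,S,x_0,\varepsilon$ are known, $\theta\in\Theta=[\alpha,\beta]$ is unknown, and $\varepsilon\to0$. The delay is of one of two types:

- *shift:* $\tau_\theta(t)=t-\theta$, with $0<\alpha<\beta<T$;
- *scale:* $\tau_\theta(t)=\theta t$, with $0<\alpha<\beta<1$.

Put $w=\partial_\theta\tau_\theta$, so $w(t)=-1$ or $w(t)=t$. Let $x(\theta)$ be the solution for $\varepsilon=0$, and $x'(\theta)$ its time derivative. Define
$$g_\theta(s)=S'(x_s(\theta))\mathbf 1_{s>0},\qquad h_\theta(s)=g_\theta(s)x'_s(\theta),\qquad H_\theta(t)=w(t)h_\theta(\tau_\theta(t)),$$
$$I(\theta)=\int_0^TH_\theta(t)^2dt,\qquad J(\theta)=\int_0^T|w(t)|\,g_\theta(\tau_\theta(t))^2dt .$$
Let $\kappa=S'(x_0)[F(x_0)+S(x_0)]$ for a shift delay, and $\kappa=0$ for a scale delay. The normalized risk of an estimator $\check\theta$ is
$$\mathcal R_\varepsilon(\check\theta,\theta)=\varepsilon^{-2}E_\theta(\check\theta-\theta)^2 .$$

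We assume throughout:

**(A1)** $F,S\in C^2$ have bounded first and second derivatives, and $S''$ is Hölder of some order $\gamma\in(0,\frac12]$.

**(A2)** $I(\theta)>0$ on $\Theta$.

The laws of $X$ are equivalent [LS]. Up to a term free of $\vartheta$, the log-likelihood is
$$\ell(\vartheta)=\varepsilon^{-2}\int_0^TS(X_{\tau_\vartheta(t)})\Big[dX_t-F(X_t)dt-\tfrac12S(X_{\tau_\vartheta(t)})dt\Big].$$
We take its continuous version on $\Theta$ and extend it to $\mathbb R$ by its endpoint values.

### 1.2 Known results

Let $\hat\theta\in\Theta$ maximize $\ell$. Although $\ell$ is not differentiable, for $F=0$ and smooth $S$ the model is locally asymptotically normal, and $\hat\theta$ attains the Hájek–Le Cam bound $1/I$. This is due to Kutoyants in the linear case and to Apoyan in the nonlinear case; see [K94, K21].

Kutoyants [K21] avoids maximizing $\ell$. He starts from a minimum distance estimator $\bar\theta\in\arg\min_{\vartheta\in\Theta}\|X-x(\vartheta)\|_{L^2[0,T]}$ and sets
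$$\theta^\circ=\bar\theta+\frac{\Psi(\bar\theta)}{I(\bar\theta)},\qquad \Psi(\vartheta)=\int_0^TH_\vartheta(t)\big[dX_t-F(X_t)dt-S(X_{\tau_\vartheta(t)})dt\big],$$
where the $dX$-integral is defined by parts. His main theorem [K21, Theorem 2] states that $\theta^\circ$ is asymptotically normal and efficient, so that $\mathcal R_\varepsilon(\theta^\circ,\theta)\to1/I(\theta)$. It assumes a shift delay, $F=0$, $S$ positive with four bounded continuous derivatives, and $S'(x_*)\ne0$ for some $x_*\in(x_0,x_{T-\beta})$. The same paper gives first-order results for scale delays. These include the pantograph equation $F(x)=ax$, $S(x)=bx$ with $b(a+b)x_0\neq0$.

Both sets of hypotheses imply (A1), with $\gamma=\frac12$, and (A2). In the first case, $I(\theta)=0$ would force $S$ to be constant on $[x_0,x_{T-\beta}]$. In the second, $h_\theta(0+)=b(a+b)x_0\ne0$.

Later work on small-noise delay equations treats coefficients estimated from discrete data [NS] and nonparametric trends [PR]. To my knowledge, first-order efficiency is the best result known for the delay itself. Second-order theory is classical for smooth parametric models [B, L], where the correction to the normalized risk has order $\varepsilon^2$. It does not apply here.

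### 1.3 New results

Let $\varphi$ be the standard normal density and $\bar\sigma=I(\bar\theta)^{-1/2}$. Define
$$\theta_0=\bar\theta,\qquad \theta_{j+1}=\theta_j+\varepsilon\bar\sigma\int_{\mathbb R}z\varphi(z)\,\ell(\theta_j+\varepsilon\bar\sigma z)\,dz,\qquad \theta^*=\theta_3 .\tag{1}$$
Each step is a Fisher-scoring step for $\ell$ smoothed at bandwidth $\varepsilon\bar\sigma$. As in [K21], $\ell$ is never maximized. Put
$$\Gamma(\theta)=\frac{2\kappa^2-I(\theta)J(\theta)}{2\sqrt\pi\,I(\theta)^{5/2}} .$$

**Theorem 1.** *Let $K\subset(\alpha,\beta)$ be a compact interval of positive length.*

*(a) For $\theta\in K$, $\varepsilon^{-1}(\theta^*-\theta)\Rightarrow N(0,1/I(\theta))$, with convergence of all moments. Uniformly on $K$,*
$$\mathcal R_\varepsilon(\theta^*,\theta)=\frac1{I(\theta)}+\varepsilon\Gamma(\theta)+O(\varepsilon^{1+\gamma}).$$

*(b) The second term is optimal. With the infimum taken over all estimators,*
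$$\inf_{\check\theta}\ \sup_{\theta\in K}\Big\{\mathcal R_\varepsilon(\check\theta,\theta)-\frac1{I(\theta)}-\varepsilon\Gamma(\theta)\Big\}=O(\varepsilon^{1+\gamma}).$$

By a *prior* we mean a probability density $q^2$, where $q\ge0$ is Lipschitz with compact support in $(\alpha,\beta)$. Let $\mathsf C=\arg\max_z\{\mathsf B(z)-z^2\}$ be Chernoff's variable, where $\mathsf B$ is a two-sided Brownian motion. Let $D(\theta)$ be the asymptotic variance of $\varepsilon^{-1}(\bar\theta-\theta)$.

**Theorem 2.** *Let $q^2$ be any prior.*

*(a) For each $\theta\in(\alpha,\beta)$, $\ \varepsilon^{-4/3}(\hat\theta-\theta^*)\Rightarrow(4J/I^2)^{1/3}\mathsf C$. Moreover,*
$$\int\mathcal R_\varepsilon(\hat\theta,\theta)q^2d\theta=\int\Big[\frac1I+\varepsilon^{2/3}\Big(\frac{4J}{I^2}\Big)^{2/3}E\mathsf C^2\Big]q^2d\theta+o(\varepsilon^{2/3}).$$

*(b) With $\Gamma^\circ=\kappa^2I^{-2}\sqrt{2D/\pi}$,*
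$$\int\mathcal R_\varepsilon(\theta^\circ,\theta)q^2d\theta=\int\Big[\frac1I+\varepsilon\Gamma^\circ\Big]q^2d\theta+o(\varepsilon),$$
*and*
$$\Gamma^\circ-\Gamma\ \ge\ \frac{IJ+2(\sqrt2-1)\kappa^2}{2\sqrt\pi\,I^{5/2}}\ >0 .$$

Theorem 2 concerns averaged risks. It implies that neither $\hat\theta$ nor $\theta^\circ$ attains the bound of Theorem 1(b) on any interval.

For scale delays $\Gamma<0$, so the risk of $\theta^*$ approaches the Hájek–Le Cam bound from below. For shift delays both signs occur. For example, if $dX_t=-bX_{t-\theta}dt+\varepsilon dW_t$, $bx_0\neq0$ and $L=T-\theta\le\theta$, then
$$\Gamma=\frac{2-b^2L^2}{2\sqrt\pi\,b^6|x_0|^3L^{5/2}} .$$

The proofs rest on an expansion of $\ell$ in which a rough term of size $\sqrt\varepsilon$ is exactly independent of the first-order score (Proposition 5). Several general ideas are borrowed. The multi-step scheme follows [K21]. Smoothing a rough criterion is familiar from [H], cube-root asymptotics from [KP], and second-order lower bounds through Bayes risks from [L].

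## 2. Preliminaries

**Notation.** Fix $K$ and the true value $\theta\in K$, and drop $\theta$ from the notation. Constants do not depend on $\theta\in K$ or $\varepsilon\le1$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2[0,T]$, and $\|\cdot\|_p$ refers to $L^p(\Omega)$, $p\ge2$. Write $W(f)=\int_0^Tf\,dW$, $W^*=\sup_{t\le T}|W_t|$, and
$$\sigma=I^{-1/2},\qquad m=W(H)/I\sim N(0,\sigma^2).$$
Call $u$ *admissible* if $\theta+\varepsilon u\in\Theta$. For such $u$ put
$$\tau^u=\tau_{\theta+\varepsilon u}=\tau+\varepsilon uw,\qquad \chi_u=\mathbf 1_{[0,\theta+\varepsilon u]}-\mathbf 1_{[0,\theta]}.$$

We write $Y(u)=\mathcal O(\varepsilon^a)$ if, for some exponent $N$ and all $p$,
$$\|Y(u)\|_p\le C_p\,\varepsilon^a(1+|u|)^N .$$
For a process $Y_t(u)$ the same notation refers to the norm $(\int_0^T\|Y_t(u)\|_p^2dt)^{1/2}$. By Hölder's inequality, these orders multiply under products of variables and inner products of processes. By the Burkholder–Davis–Gundy (BDG) inequality, Itô integration of adapted processes preserves them.

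An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\varepsilon^M)$ for all $M$. If a variable is $\mathcal O(\varepsilon^a)$, then for each $\nu>0$ it is w.o.p. at most $\varepsilon^{a-\nu}$ in modulus.

**Linearization.** For $y$ vanishing on $(-\infty,0]$, let $(\mathcal Ly)_t=F'(x_t)y_t+S'(x_{\tau(t)})y_{\tau(t)}$. Define $\xi$ and $\dot x$, both zero for $t\le0$, by
$$d\xi=\mathcal L\xi\,dt+dW,\qquad d\dot x=(\mathcal L\dot x+H)\,dt .$$
The process $\xi$ is linear in $W$. Taylor's formula and Gronwall's lemma give
$$\sup_t|X_t-x_t|\le C\varepsilon W^*,\qquad \sup_t|X_t-x_t-\varepsilon\xi_t|\le C(\varepsilon W^*)^2 .\tag{2}$$

**Lemma 3.** *Let $\theta,\vartheta\in\Theta$, $\Delta=\vartheta-\theta$, and $d(t)=S(x_{\tau_\vartheta(t)}(\theta))-S(x_{\tau_\theta(t)}(\theta))$. Uniformly in $\theta,\vartheta$:*

*(i) $I$ and $J$ are Lipschitz, and $\sup_t|H_\vartheta-H_\theta-\kappa(\mathbf 1_{[0,\vartheta]}-\mathbf 1_{[0,\theta]})|\le C|\Delta|$;*

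*(ii) $\sup_t|x(\vartheta)-x(\theta)-\Delta\dot x(\theta)|\le C|\Delta|^{3/2}$, and $\|\dot x(\theta)\|\ge c>0$;*

*(iii) $c|\Delta|\le\|x(\vartheta)-x(\theta)\|\le C\|d\|$.*

*Proof.* Let $y=x(\vartheta)-x(\theta)$. Then $|y'_t|\le C\sup_{s\le t}|y_s|+|d(t)|$ and $|d|\le C|\Delta|$. Hence $\sup|y|\le C\|d\|$ and $|y|+|y'|\le C|\Delta|$. So $g_\theta(s)$ and $h_\theta(s)$ are Lipschitz in $(s,\theta)\in(0,T]\times\Theta$. In the shift case $h_\theta$ jumps by $\kappa$ at $0$. This proves (i).

Since $d=\int_\theta^\vartheta w\,h_\theta\circ\tau_r\,dr$, we also have $\|d-\Delta H_\theta\|\le C|\Delta|^{3/2}$. Taylor's formula gives $y'=\mathcal Ly+d+O(\Delta^2)$, and Gronwall's lemma gives the expansion in (ii). Exchanging $\theta$ and $\vartheta$ in it shows that $\dot x(\theta)$ is continuous in $\theta$. It is nonzero because $H_\theta\ne0$, so (ii) follows by compactness.

By (ii) and compactness, the lower bound in (iii) only needs injectivity of $\theta\mapsto x(\theta)$. Suppose $x(\theta)=x(\vartheta)$ with $\theta\ne\vartheta$ and, say, $\tau_\vartheta\le\tau_\theta$. Then $f=S\circ x$ satisfies $f\circ\tau_\theta=f\circ\tau_\vartheta$ on $[0,T]$. For $s\in[0,\tau_\theta(T)]$ this says $f(s)=f(s-|\Delta|)$ in the shift case and $f(s)=f(s\vartheta/\theta)$ in the scale case. Iterating gives $f(s)=S(x_0)$. Thus $H_\theta=0$, contradicting (A2). ∎

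By the definition of $\bar\theta$ and (iii), $c|\bar\theta-\theta|\le2\|X-x(\theta)\|$. Therefore
$$\bar u:=\varepsilon^{-1}(\bar\theta-\theta)=\mathcal O(1).\tag{3}$$

**Suprema.** We use Kolmogorov's inequality in the following form. If $Y$ is continuous on an interval of length $L$ and $\|Y(u)-Y(v)\|_p\le A|u-v|^{1/2}$ with $p>2$, then the oscillation of $Y$ has $L^p$-norm at most $C_pA\sqrt L$.

**Lemma 4.** *Let $Y(u)=\mathcal O(\varepsilon^a)$, with exponent $N$, be continuous on the admissible interval. Suppose $\|Y(u)-Y(v)\|_p\le C_p\varepsilon^{-M}|u-v|^{1/2}$ for some $M\geq0$ and all $p$. Then, for every $\nu>0$,*
$$\sup_{u\text{ admissible}}|Y(u)|(1+|u|)^{-N}=\mathcal O(\varepsilon^{a-\nu}).$$

*Proof.* We may take $a=0$. Cut the interval into $O(\varepsilon^{-2M-1})$ pieces of length at most $\varepsilon^{2M}$. On each piece the weighted supremum has $L^p$-norm at most $C_p$. The overall supremum therefore has norm at most $C_p\varepsilon^{-(2M+1)/p}$, and $p$ may be taken arbitrarily large. ∎

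The crude increment condition holds in every application below. It follows from $\|X_t-X_s\|_p\le C_p|t-s|^{1/2}$, the BDG inequality, Lemma 3(i) and (4).

**Wiener chaos** (see [J]). For a symmetric Hilbert–Schmidt operator $B$ with eigenpairs $(\mu_j,e_j)$, let $Q(B)=\sum_j\mu_j(W(e_j)^2-1)$. This is the double Wiener–Itô integral of the kernel of $B$. It is linear in $B$, has variance $2\|B\|_{HS}^2$, and is uncorrelated with every $W(f)$. All $L^p$-norms of variables $W(f)+Q(B)$ are equivalent.

The $k$-th cumulant of $W(f)+Q(B)$, $k\ge3$, is bounded by $C_k\|B\|_{op}^{k-2}(\|f\|^2+\|B\|_{HS}^2)$. This gives:

**(CLT)** If $\|B_\varepsilon\|_{op}\to0$ and the variance of $W(f_\varepsilon)+Q(B_\varepsilon)$ converges, then this variable is asymptotically normal with the limiting variance.

## 3. Expansion of the likelihood

Let $\lambda(u)=\ell(\theta+\varepsilon u)-\ell(\theta)$. Call a random polynomial $\rho(u)=\rho_1u+\rho_2u^2+\rho_3u^3$ *neutral* if its coefficients are $\mathcal O(1)$, $\rho_1$ and $\rho_3$ are even under $W\mapsto-W$, and $\rho_2$ is odd.

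**Proposition 5.** *There are continuous processes $V_1,V_2$ on $\mathbb R$, depending on $\varepsilon$, with the following properties.*

*They vanish at $0$ and lie in the first and second chaos respectively. The pair $(V_1,V_2)$ is independent of $m$. With $c_1=\kappa^2$ and $c_2=J$,*
$$\big|E(V_i(u)-V_i(v))^2-c_i|u-v|\big|\le C|u-v|\min\{1,\varepsilon(|u|+|v|)\}.\tag{4}$$
*Also $V_2(u)-V_2(v)=Q(B)$ with $\|B\|_{op}\le C\sqrt\varepsilon|u-v|$.*

*For $u\in\mathbb R$,*
$$\lambda(u)=Imu-\tfrac12Iu^2+\sqrt\varepsilon\,U(u)+\varepsilon\Lambda(u)+\varepsilon\rho(u)+\mathcal O(\varepsilon^{1+\gamma}),\tag{5}$$
*where $\rho$ is neutral and*
$$U(u)=\int_0^uV_1(v)dv+V_2(u),\qquad \Lambda(u)=-\frac J2|u|+\frac{\kappa^2}{12}|u|^3-\frac{\kappa^2}4\,m\,u|u| .$$

*Proof.* In Steps 1–4, $u$ and $v$ are admissible. We have
$$\lambda(u)=\int_0^T\delta_t(u)dW_t-\tfrac12\|\delta(u)\|^2,\qquad \delta_t(u)=\varepsilon^{-1}\big[S(X_{\tau^u(t)})-S(X_{\tau(t)})\big].\tag{6}$$

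**Step 1: expansion of $\delta$.** By Itô's formula, (A1) and (2),
$$dS(X_s)=\big[h(s)+\varepsilon b_s+\mathcal O(\varepsilon^{1+\gamma})\big]ds+\varepsilon\big[g(s)+\mathcal O(\varepsilon)\big]dW_s,$$
uniformly in $s$. Here $b_s=S''(x_s)x'_s\xi_s+S'(x_s)(\mathcal L\xi)_s$ is adapted and linear in $W$. All terms vanish for $s\le0$.

Suppose that $f$ is bounded and is $\gamma$-Hölder between a bounded number of break points (in every $L^p$, if $f$ is random). Then, as a process in $t$,
$$\int_{\tau(t)}^{\tau^u(t)}f(s)\,ds=\varepsilon u\,w(t)f(\tau(t))+\mathcal O(\varepsilon^{1+\gamma}).\tag{7}$$
Indeed, the error is at most $C|\varepsilon u|^{1+\gamma}$ unless a break point lies between the limits. That happens on a set of $t$ of measure at most $C\varepsilon|u|$, on which the error is at most $C\varepsilon|u|$. This set contributes $\mathcal O(\varepsilon^{3/2})$, and $\gamma\le\frac12$.

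Formula (7) applies to $b$. It also applies to $h'=S''(x)x'^2+S'(x)x''$, set to zero for $s\le0$, because $x''=F'(x)x'+\tau'\,h\circ\tau$ is piecewise Lipschitz. Accounting for the jump of $h$ at $0$,
$$\varepsilon^{-1}\int_{\tau}^{\tau^u}h=\int_0^uw\,h(\tau^v)\,dv,\qquad w\,h(\tau^v)=H+\kappa\chi_v+w\int_\tau^{\tau^v}h' .$$
Consequently,
$$\delta(u)=uH+k(u)+n(u)+\varepsilon\psi(u)+\mathcal O(\varepsilon^{1+\gamma}),\tag{8}$$
where every term is adapted and
$$k(u)=\kappa\int_0^u\chi_v\,dv,\qquad n_t(u)=\int_{\tau(t)}^{\tau^u(t)}g\,dW,\qquad \psi(u)=uw\,b_\tau+\tfrac12u^2w^2h'(\tau).$$

**Step 2: the term $k$.** For $t$ between $\theta$ and $\theta+\varepsilon u$ we have $k_t(u)=\kappa|u-(t-\theta)/\varepsilon|$. Elsewhere $k_t(u)=0$. In the shift case, $H(t)=0$ for $t\le\theta$ and $H(t)=-\kappa+O(t-\theta)$ for $t>\theta$. Also $\|n_t(u)\|_p\le C_p|\varepsilon u|^{1/2}$. Hence, for both types of delay,
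$$\|k(u)\|^2=\tfrac13\varepsilon\kappa^2|u|^3,\quad \langle H,k(u)\rangle=-\tfrac12\varepsilon\kappa^2u_+^2+\mathcal O(\varepsilon^2),\quad \langle k(u),n(u)\rangle=\mathcal O(\varepsilon^{3/2}).\tag{9}$$

Let $e=H/\sqrt I$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. Define $V_1(u)=\kappa\varepsilon^{-1/2}W(\Pi\chi_u)$. Then
$$W(k(u))=\sqrt\varepsilon\int_0^uV_1(v)dv+m\langle H,k(u)\rangle .\tag{10}$$
In the shift case, $\|\chi_u-\chi_v\|^2=\varepsilon|u-v|$ and $|\langle e,\chi_u-\chi_v\rangle|\le C\varepsilon|u-v|$, which gives (4) for $i=1$. In the scale case $V_1=0$.

**Step 3: the term $n$.** Let $A_u$ be the operator on $L^2[0,T]$ with kernel
$$a_u(t,s)=g(s)\big(\mathbf 1_{s\le\tau^u(t)}-\mathbf 1_{s\le\tau(t)}\big).$$
The kernel is supported in $\{s\le t\}$, and $n_t(u)=\int a_u(t,s)dW_s$. All horizontal and vertical sections of the support of $a_u-a_v$ have length at most $C\varepsilon|u-v|$. The Schur test gives
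$$\|A_u-A_v\|_{op}\le C\varepsilon|u-v| .\tag{11}$$
Since $g$ is piecewise Lipschitz,
$$\|A_u-A_v\|_{HS}^2=\varepsilon\Big|\int_v^u\!\int_0^T|w|\,g(\tau^r)^2\,dt\,dr\Big|=\varepsilon|u-v|\big[J+O(\varepsilon(|u|+|v|))\big].\tag{12}$$
The variable $\|n(u)\|^2-\|A_u\|_{HS}^2=Q(A_u^*A_u)$ has variance at most $2\|A_u\|_{op}^2\|A_u\|_{HS}^2$. Thus
$$\|n(u)\|^2=\varepsilon J|u|+\mathcal O(\varepsilon^{3/2}).\tag{13}$$

Next, there are bounded deterministic functions $f_1,f_2$, independent of $u$ and $\varepsilon$, such that
$$A_uH=\varepsilon uf_1+\mathcal O(\varepsilon^{1+\gamma}),\qquad A_u^*H=\varepsilon uf_2+\mathcal O(\varepsilon^{1+\gamma}).\tag{14}$$
The first relation is (7) for $f=gH$. For the second, extend $H$ by zero beyond $T$. Then $(A_u^*H)(s)=g(s)\int_{t_u(s)}^{t_0(s)}H$, where $t_u(s)$ is $s+\theta+\varepsilon u$ or $s/(\theta+\varepsilon u)$. The difference $t_0-t_u$ is $-\varepsilon u$ or $\varepsilon us/\theta^2+O(\varepsilon^2u^2)$, so the proof of (7) applies. In particular,
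$$\langle H,n(u)\rangle=W(A_u^*H)=\varepsilon uW(f_2)+\mathcal O(\varepsilon^{1+\gamma}).\tag{15}$$

Let $B_u=(A_u+A_u^*)/2$, so that $\int n(u)dW=Q(B_u)$. Define $V_2(u)=\varepsilon^{-1/2}Q(\Pi B_u\Pi)$. We have $2\|B_u-B_v\|_{HS}^2=\|A_u-A_v\|_{HS}^2$, and every symmetric $B$ satisfies
$$0\le\|B\|_{HS}^2-\|\Pi B\Pi\|_{HS}^2\le2\|B\|_{op}^2 .$$
So (11) and (12) give (4) for $i=2$ and the stated operator bound. We take continuous versions of $V_1,V_2$. Both are measurable with respect to $\{W(f):f\perp H\}$, so the pair is independent of $m$.

For symmetric $B$,
$$B-\Pi B\Pi=e\otimes Be+Be\otimes e-\langle Be,e\rangle\,e\otimes e,$$
which is a bounded linear function of $Be$. By (14),
$$\int n(u)dW=\sqrt\varepsilon V_2(u)+\varepsilon u\,Q_0+\mathcal O(\varepsilon^{1+\gamma}),\tag{16}$$
where $Q_0=\mathcal O(1)$ lies in the second chaos and is therefore even.

**Step 4: collecting terms.** Substitute (8) in (6), and use (9), (10), (13), (15) and (16). Up to $\mathcal O(\varepsilon^{1+\gamma})$, the quantity $\lambda(u)-Imu+\frac12Iu^2-\sqrt\varepsilon U(u)$ equals $\varepsilon$ times
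$$-\frac J2|u|-\frac{\kappa^2}6|u|^3+\frac{\kappa^2}2(u-m)u_+^2+\Big\{uQ_0-u^2W(f_2)+\int\psi(u)dW-u\langle H,\psi(u)\rangle\Big\}.$$
The expression in braces is neutral, because $b$ is linear in $W$. Now use $u_+^2=\frac12(u^2+u|u|)$ and note that $(u-m)u^2$ is neutral. This gives (5) for admissible $u$.

Finally, extend $V_1,V_2$ by their endpoint values. A non-admissible $u$ satisfies $\varepsilon|u|\ge c>0$, so (4) persists. For such $u$ every term of (5) is $\mathcal O(1)$ and $1\le C\varepsilon^2u^2$, so (5) persists too. ∎

## 4. Proof of Theorem 1(a)

**Expansion of the estimator.** Let $\varphi_s$ be the $N(0,s^2)$ density, and set
$$\mathcal D_sf(u)=\int v\varphi_s(v)f(u+v)\,dv=s^2(\varphi_s*f)'(u).$$
Suppose $f(u)=\mathcal O(\varepsilon^a)$ with exponent $N$. For $s$ in a compact subset of $(0,\infty)$,
$$|\partial_u^i\partial_s^j\mathcal D_sf(u)|\le C_{ij}(1+|u|)^{N+2}\int\frac{|f(v)|\,dv}{(1+|v|)^{N+2}},$$
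and the last integral is $\mathcal O(\varepsilon^a)$ by Minkowski's inequality. We may therefore substitute random arguments of size $\mathcal O(1)$ in $\mathcal D_sf$, and use Taylor's formula in $u$ and $s$, with no loss of order.

Put $u_j=\varepsilon^{-1}(\theta_j-\theta)$. Then (1) reads $u_{j+1}=u_j+\mathcal D_{\bar\sigma}\lambda(u_j)$. By (3) and Lemma 3(i), $u_0=\mathcal O(1)$ and $\bar\sigma=\sigma+\mathcal O(\varepsilon)$. Let
$$G=\mathcal D_\sigma U=\sigma^2(\varphi_\sigma*V_1+\varphi_\sigma'*V_2).$$
This is a smooth centred process independent of $m$. By (5),
$$u_{j+1}-m=(1-\bar\sigma^2I)(u_j-m)+\sqrt\varepsilon\,G(u_j)+\varepsilon\mathcal D_\sigma(\Lambda+\rho)(u_j)+\mathcal O(\varepsilon^{1+\gamma}),$$
where $1-\bar\sigma^2I=\mathcal O(\varepsilon)$. Successively,
$$u_1=m+\mathcal O(\sqrt\varepsilon),\qquad u_2=m+\sqrt\varepsilon G(m)+\mathcal O(\varepsilon),$$
$$u^*:=u_3=m+\sqrt\varepsilon\,G(m)+\varepsilon\big[GG'+\mathcal D_\sigma\Lambda+\mathcal D_\sigma\rho\big](m)+\mathcal O(\varepsilon^{1+\gamma}).\tag{17}$$
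This proves asymptotic normality and convergence of moments.

**The risk.** Let $Z,Z'$ be independent $N(0,\sigma^2)$ variables, independent of $W$. Put $Y=m+Z$ and $\omega(u)=EG(u)^2$.

By independence, $E[mG(m)]=0$, $EG(m)^2=E\omega(m)$, and $2E[mG(m)G'(m)]=E[m\omega'(m)]$. The variable
$$\mathcal D_\sigma\rho(m)=\sigma^2\big[\rho_1+2\rho_2m+3\rho_3(m^2+\sigma^2)\big]$$
is even in $W$, hence orthogonal to $m$. Squaring (17) gives
$$E(u^*)^2=\sigma^2+\varepsilon\Big\{E[\omega(m)+m\omega'(m)]+2\sigma^2E[m\Lambda'(Y)]\Big\}+O(\varepsilon^{1+\gamma}).\tag{18}$$

The processes $V_1,V_2$ are uncorrelated. By (4), their covariances are
$$\tfrac12c_i(|u|+|v|-|u-v|)+O(\varepsilon(u^2+v^2)).$$
Since $\frac12E|Z-Z'|=\sigma/\sqrt\pi$ and $\int\varphi_\sigma^2=1/(2\sqrt\pi\sigma)$,
$$\omega(u)=\sigma^4\Big\{\kappa^2\Big(E|u+Z|-\frac\sigma{\sqrt\pi}\Big)+\frac J{2\sqrt\pi\sigma}\Big\}+O(\varepsilon(1+u^2)).$$
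Gaussian integration by parts gives $E[\omega(m)+m\omega'(m)]=\sigma^{-2}E[m^2\omega(m)]$. Therefore
$$E[\omega(m)+m\omega'(m)]=\kappa^2\sigma^2E[m^2|Y|]-\frac{\kappa^2\sigma^5}{\sqrt\pi}+\frac{J\sigma^3}{2\sqrt\pi}+O(\varepsilon).\tag{19}$$

Next,
$$\Lambda'(u)=-\tfrac12J\operatorname{sgn}u+\tfrac14\kappa^2u|u|-\tfrac12\kappa^2m|u| .$$
Using $E[m\mid Y]=Y/2$, $E|Y|=2\sigma/\sqrt\pi$ and $E|Y|^3=8\sigma^3/\sqrt\pi$, we get
$$2\sigma^2E[m\Lambda'(Y)]=-\frac{J\sigma^3}{\sqrt\pi}+\frac{2\kappa^2\sigma^5}{\sqrt\pi}-\kappa^2\sigma^2E[m^2|Y|].\tag{20}$$
The sum of (19) and (20) is
$$\frac{\kappa^2\sigma^5}{\sqrt\pi}-\frac{J\sigma^3}{2\sqrt\pi}+O(\varepsilon)=\Gamma+O(\varepsilon).$$
Substituting in (18) completes the proof. ∎

## 5. Proof of Theorem 1(b)

From now on $\nu=1/16$. By (5) and Lemma 4, we can choose $\eta\in(0,\nu)$ so small that, with $R=\varepsilon^{-\eta}$, the following holds w.o.p.:
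$$|U(u)|\le\varepsilon^{-\nu},\qquad \big|\lambda(u)-Imu+\tfrac12Iu^2-\sqrt\varepsilon U(u)\big|\le\varepsilon^{1-\nu}\qquad\text{for all }|u|\le3R .\tag{21}$$
By (17) and Gaussian tail bounds, w.o.p. we also have
$$\begin{gathered}|m|\le R,\qquad|u^*-m|\le1,\qquad|G(m)|\le\varepsilon^{-\nu},\qquad|u^*-m-\sqrt\varepsilon G(m)|\le\varepsilon^{1-\nu},\\ \int_{|u-m|>R-1}|u-m|\,\varphi_\sigma(u-m)\,|U(u)|\,du\le\varepsilon .\end{gathered}\tag{22}$$

Let $q^2$ be a prior supported in $K$. Let $\mathbb E$ denote expectation under the joint law of $(\theta,X)$, and let $\tilde\theta=\mathbb E[\theta\mid X]$.

**Proposition 6.** $\ \varepsilon^{-2}\,\mathbb E(\tilde\theta-\theta^*)^2=O(\varepsilon^{3/2})$.

*Proof.* Consider the truncated posterior mean
$$\mu=\frac{\int_{-R}^Rv\,e^{\ell(\theta^*+\varepsilon v)}q(\theta^*+\varepsilon v)^2dv}{\int_{-R}^Re^{\ell(\theta^*+\varepsilon v)}q(\theta^*+\varepsilon v)^2dv},$$
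with $0/0=0$. Then $|\mu|\le R$ and
$$\varepsilon^{-1}|\tilde\theta-\theta^*|\le|\mu|+\mathbb E\big[|u^*|\mathbf 1_{|u^*|>R}\mid X\big].$$
Since $u^*=\mathcal O(1)$, Jensen's inequality shows that the last term is smaller in $L^2$ than any power of $\varepsilon$. It remains to bound $\mathbb E\mu^2$.

Fix $\theta$ with $q(\theta)\ge\varepsilon^{1-3\nu}$, and put $r=\varepsilon^{1-2\nu}/q(\theta)$. Then $c\varepsilon^{1-2\nu}\le r\le\varepsilon^\nu$. Work on the event (21)–(22) and substitute $u=u^*+v$. The range of integration lies in $[-3R,3R]$ and contains $[m-R+1,m+R-1]$.

On this range $q(\theta+\varepsilon u)/q(\theta)=1+O(r)$. By (21), the weight in the definition of $\mu$ is proportional to
$$\varphi_\sigma(u-m)\big[1+\sqrt\varepsilon U(u)+O(r)\big].$$
Its integral is $1+O(\varepsilon^{1/2-\nu}+r)$. Its integral against $u-m$ is $\sqrt\varepsilon G(m)+O(r)$. Taking the ratio gives
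$$u^*+\mu-m=\sqrt\varepsilon G(m)+O(r).$$
By (22), $|\mu|\le Cr$.

On the exceptional event, and for the remaining values of $\theta$, use $|\mu|\le R$. Integrating against $q^2$ gives
$$\mathbb E\mu^2\le C\varepsilon^{2-4\nu}+CR^2\varepsilon^{2-6\nu}+O(\varepsilon^2)=O(\varepsilon^{2-8\nu})=O(\varepsilon^{3/2}).\qquad∎$$

For any estimator $\check\theta$,
$$\mathbb E(\check\theta-\theta)^2=\mathbb E(\tilde\theta-\theta)^2+\mathbb E(\check\theta-\tilde\theta)^2 .$$
Taking $\check\theta=\theta^*$ determines the Bayes risk, by Theorem 1(a) and Proposition 6. Hence every estimator satisfies
$$\int\mathcal R_\varepsilon(\check\theta,\theta)q^2d\theta=\int\Big[\frac1I+\varepsilon\Gamma\Big]q^2d\theta+\varepsilon^{-2}\mathbb E(\check\theta-\tilde\theta)^2+O(\varepsilon^{1+\gamma}),\tag{23}$$
with a remainder that does not depend on $\check\theta$. A supremum over $K$ dominates the average, so (23) gives the lower bound in Theorem 1(b). The upper bound is Theorem 1(a). ∎

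## 6. Proof of Theorem 2

Choose $K$ to contain the support of $q$ and the point $\theta$ under consideration. By Proposition 6, replacing $\tilde\theta$ by $\theta^*$ changes the $L^2$-norm of $\varepsilon^{-1}(\check\theta-\tilde\theta)$ by $O(\varepsilon^{3/4})$. By (23) and dominated convergence, it suffices to find the pointwise limits of
$$\varepsilon^{-8/3}E_\theta(\hat\theta-\theta^*)^2\qquad\text{and}\qquad\varepsilon^{-3}E_\theta(\theta^\circ-\theta^*)^2,$$
and to bound these quantities uniformly on $K$.

### 6.1 The maximum likelihood estimator

**Localization.** By (2) and Lemma 3(iii), for admissible $u$,
$$\|\delta(u)\|\ge c|u|-CW^*,\qquad \sup_t|\delta_t(u)|\le C(|u|+W^*).\tag{24}$$
Thus $\int\delta(u)dW=\mathcal O(1)$ with exponent $N=1$. By Lemma 4 and (6), w.o.p.
$$\lambda(u)\le\varepsilon^{-\eta/2}(1+|u|)-\tfrac14c^2u^2+\varepsilon^{-\eta}$$
for all admissible $u$. For small $\varepsilon$ the right side is negative when $|u|\ge R$. Since $\lambda(0)=0$, the variable $\hat u=\varepsilon^{-1}(\hat\theta-\theta)$ satisfies $|\hat u|\le R$ w.o.p.

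**Rescaling.** The variable $\hat z=\varepsilon^{-1/3}(\hat u-m)$ maximizes over $\mathbb R$ the process
$$M_\varepsilon(z)=\varepsilon^{-2/3}\big[\lambda(m+\varepsilon^{1/3}z)-\lambda(m)\big].$$
Define
$$Y_1(z)=\varepsilon^{1/6}\int_0^zV_1(m+\varepsilon^{1/3}y)\,dy,\qquad Y_2(z)=\varepsilon^{-1/6}\big[V_2(m+\varepsilon^{1/3}z)-V_2(m)\big].$$
By (21) and (22), w.o.p. the range $|z|\le2R\varepsilon^{-1/3}$ contains $\hat z$, and on this range
$$\big|M_\varepsilon(z)+\tfrac12Iz^2-Y_1(z)-Y_2(z)\big|\le2\varepsilon^{1/3-\nu}.\tag{25}$$

Since $m$ is independent of $(V_1,V_2)$, we may apply (4) conditionally on $m$. For $L\ge1$ this gives
$$\Big\|\sup_{|z|\le L}|Y_1(z)|\Big\|_p\le C_p\varepsilon^{1/6}L^{3/2},\qquad \|Y_2(z)-Y_2(z')\|_p\le C_p|z-z'|^{1/2}.\tag{26}$$
Conditionally on $m$, (4) and (CLT) show that the finite-dimensional laws of $Y_2$ converge to those of $\sqrt J\,\mathsf B$. Tightness follows from (26). Hence
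$$M_\varepsilon(z)\Rightarrow\sqrt J\,\mathsf B(z)-\tfrac12Iz^2$$
in the topology of locally uniform convergence.

**Moments.** On the event in (25), if $L<|\hat z|\le2L$, then $M_\varepsilon(\hat z)\ge0$ forces
$$\sup_{|z|\le2L}(Y_1+Y_2)\ge\tfrac12IL^2-2 .$$
By (26) and the inequalities of Kolmogorov and Markov, this has probability at most $C_pL^{-p/2}$ for large $L$. Off the event in (25), use $|\hat z|\le C\varepsilon^{-4/3}(1+|m|)$. Summing over dyadic $L$ gives $\hat z=\mathcal O(1)$.

**Conclusion.** The limit process has an almost surely unique maximizer [KP, Lemma 2.6]. Tight maximizers of processes that converge locally uniformly in law to such a continuous limit converge in law to its maximizer [VW, Theorem 3.2.2]. By Brownian scaling,
$$\hat z\Rightarrow(4J/I^2)^{1/3}\mathsf C .$$
By (17), $\varepsilon^{-4/3}(\hat\theta-\theta^*)=\hat z+\mathcal O(\varepsilon^{1/6})$. Its second moment is therefore bounded on $K$ and tends to $(4J/I^2)^{2/3}E\mathsf C^2$. This proves (a). ∎

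### 6.2 The one-step estimator

**The preliminary estimator.** Realize the solutions for all $\varepsilon$ with the same $W$. The variable $\bar u$ minimizes $\varepsilon^{-1}\|X-x(\theta+\varepsilon u)\|$ and satisfies $|\bar u|\le CW^*$. By (2) and Lemma 3(ii), this criterion converges locally uniformly to $\|\xi-u\dot x\|$. Hence, almost surely,
$$\bar u\to\zeta:=\langle\xi,\dot x\rangle/\|\dot x\|^2\sim N(0,D).$$
The function $t\mapsto E[\xi_tW(H)]$ solves the equation defining $\dot x$, so it equals $\dot x$. Thus $E[\zeta m]=\sigma^2$, and
$$\operatorname{Var}(\zeta-m)=D-\sigma^2\ge0.\tag{27}$$

**Expansion.** For admissible $u$,
$$\varepsilon^{-1}\Psi(\theta+\varepsilon u)=W(H_{\theta+\varepsilon u})-\langle H_{\theta+\varepsilon u},\delta(u)\rangle .$$
By Lemma 3(i), the first term is $Im+\sqrt\varepsilon V_1(u)+\mathcal O(\varepsilon)$. By (8), (9) and (15), $\langle H,\delta(u)\rangle=Iu+\mathcal O(\varepsilon)$. Also $\|H_{\theta+\varepsilon u}-H\|_{L^1}\le C\varepsilon|u|$, so $\langle H_{\theta+\varepsilon u}-H,\delta(u)\rangle=\mathcal O(\varepsilon)$ by (24). Thus
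$$\varepsilon^{-1}\Psi(\theta+\varepsilon u)=I(m-u)+\sqrt\varepsilon V_1(u)+\mathcal O(\varepsilon).$$

Kolmogorov's inequality on dyadic intervals and (4) give
$$\sup_u|V_i(u)|/(1+|u|)=\mathcal O(1).\tag{28}$$
By Lemma 4 we may substitute $u=\bar u$ in the expansion of $\Psi$. This yields
$$\varepsilon^{-1}(\theta^\circ-\theta)=m+\sqrt\varepsilon\,\sigma^2V_1(\bar u)+\mathcal O(\varepsilon^{1-\nu}).$$
Subtracting (17),
$$\varepsilon^{-3/2}(\theta^\circ-\theta^*)=\sigma^2\big[V_1(\bar u)-(\varphi_\sigma*V_1)(m)-(\varphi_\sigma'*V_2)(m)\big]+\mathcal O(\varepsilon^{1/2-\nu}).\tag{29}$$
By (28), this is $\mathcal O(1)$.

**The limit.** For fixed $u$ and $f\in L^2$, Cauchy–Schwarz on the shrinking support of $\chi_u$ gives
$$E[V_1(u)W(f)]=\kappa\varepsilon^{-1/2}\langle\chi_u,\Pi f\rangle\to0 .$$
Combining this with (4) and (CLT),
$$(m,\bar u,V_1,V_2)\Rightarrow(m,\zeta,\kappa\mathsf B_1,\sqrt J\,\mathsf B_2),$$
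where $\mathsf B_1,\mathsf B_2$ are independent two-sided Brownian motions, independent of $(m,\zeta)$. The convergence of the processes is locally uniform, and (28) controls the tails of the convolutions. So (29) converges in law, together with its moments.

With $Z,Z'$ as in Section 4, the limiting second moment is
$$\sigma^4\Big\{\kappa^2\Big(E|\zeta-m-Z|-\tfrac12E|Z-Z'|\Big)+J\!\int\varphi_\sigma^2\Big\}.$$
By (27), $\zeta-m-Z\sim N(0,D)$. The limit therefore equals
$$\kappa^2\sigma^4\sqrt{2D/\pi}-\frac{\kappa^2\sigma^5}{\sqrt\pi}+\frac{J\sigma^3}{2\sqrt\pi}=\Gamma^\circ-\Gamma .$$
The expansion in (b) now follows from (23). The lower bound on $\Gamma^\circ-\Gamma$ follows from $D\ge\sigma^2$. It is strictly positive because $I>0$ implies $J>0$. ∎
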